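\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On generalized Tur\'{a}n numbers of complete bipartite graphs for $s\ge 4$, and of complete partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janzer, Longbrake and Yepremyan conjectured that $\ex(n,K_{a,b},K_{s,t})=\Theta(n^s)$ whenever $s<a\le b$ and $t$ is large, and proved this for $s\in\{2,3\}$. We prove that for all $b>s\ge2$ and large $t$,
\[
\ex(n,K_{s+1,b},K_{s,t})=\Omega\bigl(n^{k+1-k/s}\bigr),\qquad k=\lfloor (s+3)/2\rfloor .
\]
This exponent is optimal among copies that arise from a linear dependence over a fixed finite field. The same construction extends the known cases to every uniformity $r$. The counting bound $n^{s(r-1)}$ for complete $r$-partite $r$-graphs in $K^{(r)}_{s,\dots,s,t}$-free $r$-graphs is attained for $s=2$, and is attained up to a factor $n^{\varepsilon}$ for $s=3$.

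We do not settle the conjecture for $s\ge4$. We show that no argument using only Shannon's inequalities and conditionally independent copies can lower the exponent $s$ in the upper bound.
\end{abstract}

{\noindent{\bf AMS (2020) subject classifications:} 05C35, 05C65, 05D40}

\section{Introduction}

For graphs or $r$-uniform hypergraphs ($r$-graphs) $H$ and $F$, the \emph{generalized Tur\'an number} $\ex(n,H,F)$ is the largest number of copies of $H$ in an $F$-free host on $n$ vertices. When $H$ is an edge, this is the Tur\'an number of $F$. The general function was introduced by Alon and Shikhelman \cite{AS}.

We consider $H=K_{a,b}$ and $F=K_{s,t}$ with $2\le s<a\le b<t$. In a $K_{s,t}$-free graph, $s$ vertices from one class of a copy of $K_{a,b}$ determine that copy up to boundedly many choices. Hence
\begin{equation}\label{eq:upper}
\ex(n,K_{a,b},K_{s,t})=O(n^s).
\end{equation}
For $s=2$, matching constructions were found by Pohoata, Tidor and Yu \cite{PTY} and by Taranchuk \cite{Ta}. Janzer, Longbrake and Yepremyan \cite{JLY} showed that \eqref{eq:upper} is tight for $s\in\{2,3\}$ and large $t$. They conjectured the same for every $s$ \cite[Conjecture~6.1]{JLY}. For $s=3$, Hou, Hu and Wang \cite{HHW} found an explicit threshold for $t$, and Wang, Yang and Zhou \cite{WYZ} reached $t=b+1$ for all $b\ge5$. The last paper ends by asking what happens for $s\ge4$.

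In that range we know of two published lower bounds. One is $\Omega(n^3)$, inherited from $s=3$. The other is the bound $\Omega(n^{a+b-ab/s})$ of Ma, Yuan and Zhang \cite{MYZ}, which becomes trivial as $b$ grows. Our first result gives an exponent that does not depend on $b$.

\begin{theorem}\label{thm:graph}
Let $b>s\ge2$ and $k=\lfloor (s+3)/2\rfloor$. For all sufficiently large $t$,
\[
\ex(n,K_{s+1,b},K_{s,t})=\Omega\bigl(n^{k+1-k/s}\bigr).
\]
\end{theorem}

For $s=2,3,4,5$ the exponent is $2$, $3$, $13/4$ and $21/5$. For every $s\ge4$ it improves both earlier bounds once $b>s(s-k)+k$. Proposition~\ref{prop:linear} gives a matching upper bound for copies that come from a linear dependence over a fixed finite field. Thus constructions of this kind reach $n^s$ exactly when $s\le3$.

For $s\le 3$, the method works in every uniformity. Write $K^{(r)}_{a_1,\dots,a_r}$ for the complete $r$-partite $r$-graph with classes of sizes $a_1,\dots,a_r$.

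\begin{theorem}\label{thm:hyper}
Let $r\ge2$, $s\in\{2,3\}$ and $s<a_1\le\dots\le a_r$. Put $H=K^{(r)}_{a_1,\dots,a_r}$ and $F_t=K^{(r)}_{s,\dots,s,t}$.
\begin{enumerate}[{\rm(i)}]
\item If $s=2$, or if $s=3$ and $a_{r-1}=4$, then $\ex(n,H,F_t)=\Theta(n^{s(r-1)})$ for all sufficiently large $t$.
\item If $s=3$, then for every $\varepsilon>0$ and all sufficiently large $t$, the function $\ex(n,H,F_t)$ is $O(n^{3(r-1)})$ and $\Omega(n^{3(r-1)-\varepsilon})$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:graph} falls short of the conjecture for $s\ge4$, so one may try to improve \eqref{eq:upper} instead. Our third result rules out the standard approach. Call $(G,h)$ an \emph{$s$-model} if $G$ is a finite graph and $h$ is a monotone submodular function on the subsets of $V(G)$ such that
\begin{itemize}
\item $h(\emptyset)=0$, and $h(\{v\})=1$ for each vertex $v$;
\item $h(U\cup\{v\})=h(U)$ whenever $v$ has at least $s$ neighbors in $U$.
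\end{itemize}
These conditions imitate the entropies, divided by $\log n$, of the vertices of a random copy of $G$ in a $K_{s,t}$-free graph. An entropy argument may also resample the copy independently, conditioned on some of its vertices. This is the copy step of Zhang and Yeung \cite{ZY}, the entropic counterpart of the Cauchy--Schwarz inequality.

\begin{theorem}\label{thm:barrier}
Let $2\le s<a\le b$. There is a class of $s$-models, all of whose graphs are $K_{s,b+1}$-free, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item It contains a model $(K_{a,b},h)$ with $h(V(K_{a,b}))=s$.
\item For each $(G,h)$ in the class and each $Z\subseteq V=V(G)$, the class contains a model $(G',h')$ with two embeddings $\iota_1,\iota_2\colon G\to G'$ that preserve $h$, agree on $Z$, and satisfy
\[
h'(\iota_1V\cup\iota_2V)=2h(V)-h(Z).
\]
\end{enumerate}
\end{theorem}

So the conditions above, together with any number of copy steps, are consistent with $n^s$ copies of $K_{a,b}$, even when $t=b+1$.

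Here is the idea of the construction. The incidence graphs of \cite{JLY,PTY,WYZ} use linear dependence over a large field $\F_q$ in both vertex classes. We use dependence over the prime field $\F_p$ only, and impose none on the class of size $b$. There are three ingredients:
\begin{itemize}
\item a random polynomial map that respects $\F_p$-linear relations and is otherwise generic (Lemma~\ref{lem:generic});
\item point sets in which any $s$ points are independent, while many larger tuples have rank $s$ (Lemmas~\ref{lem:lines}--\ref{lem:sphere});
\item one extra coordinate, chosen so that two vertices differing only in it have no common neighbor.
\end{itemize}
The probabilistic part follows the random algebraic method of Bukh \cite{Bu}. Conlon, Pohoata and Zakharov \cite{CPZ} used random multilinear maps for the box problem. Our point sets come from BCH codes \cite{BRC,Ho} and from Behrend's sphere \cite{Be}. The proof of Theorem~\ref{thm:barrier} adapts the predimension method of Hrushovski \cite{Hr}.

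Section~\ref{sec:poly} treats the random map and Section~\ref{sec:points} the point sets. Section~\ref{sec:construction} builds the hypergraph. Theorems~\ref{thm:graph} and~\ref{thm:hyper} are proved in Section~\ref{sec:proofs}, and the two limitations in Section~\ref{sec:limits}. Section~\ref{sec:concluding} lists what remains open.

\section{A random additive polynomial over finite fields}\label{sec:poly}

Throughout Sections~\ref{sec:poly}--\ref{sec:proofs}, the integers $r,s\ge2$ and the prime $p$ are fixed, $q$ is a large power of $p$, and
\[
S=s^{r-1}.
\]
We use the following consequence of the Lang--Weil estimate.

\begin{lemma}[Bukh and Conlon, {\cite[Lemma~2.7]{BC}}]\label{lem:BC}
For every $d$ there is $t_0$ such that the following holds for all sufficiently large $q$. If $m\le d$, then the common zero set in $\F_q^m$ of at most $d$ polynomials of degree at most $d$ has either fewer than $t_0$ or at least $q/2$ points.
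\end{lemma}

Let $E$ be a positive integer. Let $\sigma$ raise each coordinate of a vector to the $p$th power. For $v\in\F_q^D$ put
\[
\widehat v=(v,\sigma v,\dots,\sigma^{E-1}v)\in\F_q^{DE}.
\]
The next lemma is a vector form of the Moore determinant.

\begin{lemma}\label{lem:moore}
If $m\le E$ and $v_1,\dots,v_m$ are linearly independent over $\F_p$, then $\widehat v_1,\dots,\widehat v_m$ are linearly independent over $\F_q$.
\end{lemma}

\begin{proof}
Let $V_e$ be the space of $c\in\F_q^m$ with $\sum_i c_i\,\sigma^jv_i=0$ for all $0\le j<e$. Then $\F_q^m=V_0\supseteq V_1\supseteq\cdots$ and $V_{e+1}=V_1\cap\sigma V_e$. If $V_m\ne0$, then $V_e=V_{e+1}\ne0$ for some $e<m$. This gives $V_e\subseteq\sigma V_e$, and hence equality. The reduced echelon basis of $V_e$ is therefore fixed by $\sigma$, so it lies in $\F_p^m$. As $V_e\subseteq V_1$, this contradicts independence over $\F_p$.
\end{proof}

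For each $I\in[DE]^{r-1}$, choose independently a uniformly random polynomial $P_I$ over $\F_q$ in $S$ variables of degree less than $E$. Define
\[
B(v_1,\dots,v_{r-1};y)=\sum_I(\widehat v_1\otimes\dots\otimes\widehat v_{r-1})_I\,P_I(y)
\qquad(v_i\in\F_q^D,\ y\in\F_q^S).
\]
The map $B$ is $\F_p$-linear in each $v_i$.

\begin{lemma}\label{lem:generic}
Let $A_1,\dots,A_{r-1}\subseteq\F_q^D$ each be linearly independent over $\F_p$, and let $A_r\subseteq\F_q^S$. If every $|A_i|\le E$, then the values of $B$ on $A_1\times\dots\times A_r$ are independent and uniform in $\F_q$.
\end{lemma}

\begin{proof}
For each $y\in A_r$, some product of $|A_r|-1$ affine functions vanishes on $A_r\setminus\{y\}$ but not at $y$. Thus the values $P_I(y)$, over all $I$ and all $y\in A_r$, are independent and uniform. By Lemma~\ref{lem:moore}, the tensors $\widehat v_1\otimes\dots\otimes\widehat v_{r-1}$ with $v_i\in A_i$ are linearly independent over $\F_q$. So the values of $B$ are the image of a uniform vector under a surjective linear map.
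\end{proof}

\section{The point sets}\label{sec:points}

An \emph{$s$-independent system} is a finite set $U$ with a map $\varphi\colon U\to\F_q^D$ such that the images of any $s$ or fewer distinct elements are linearly independent over $\F_p$. In particular, $\varphi$ is injective. An ordered tuple of distinct elements is \emph{flat} if its images span a space of dimension exactly $s$ over $\F_p$.

\subsection{Lines and BCH codes}

\begin{lemma}\label{lem:lines}
Let $2\le a\le p$, $U=\F_q^{S-1}$ and $\varphi(u)=(1,u)$. This system is $2$-independent and has at least $|U|(|U|-1)$ flat $a$-tuples.
\end{lemma}

\begin{proof}
Two distinct vectors with first coordinate $1$ are independent. For $v\ne0$, the tuple $(u,u+v,\dots,u+(a-1)v)$ is flat.
\end{proof}

\begin{lemma}\label{lem:bch}
Let $p=2$, $N=q^{S-1}$ and $k=\lfloor(s+3)/2\rfloor$. For large $q$, there is an $s$-independent system with at least $N^k/2$ flat $(s+1)$-tuples. Here $U$ is $\F_q^{S-1}$ with at most one point removed, $D\le sS$, and $\varphi$ is a polynomial map of degree at most $s$.
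\end{lemma}

\begin{proof}
Put $e=\lfloor s/2\rfloor$ and identify $\F_q^{S-1}$ with $\F_N$. Let
\[
\psi(x)=(x,x^3,\dots,x^{2e-1})\in\F_N^e .
\]
In coordinates over $\F_q$, this is a polynomial map of degree at most $2e-1$. If $\sum_i\psi(x_i)=0$, then repeated squaring gives
\begin{equation}\label{eq:power}
\sum_i x_i^j=0\qquad(1\le j\le2e).
\end{equation}
By the Vandermonde determinant, no nonempty set of at most $2e$ nonzero elements satisfies \eqref{eq:power}. Hence $(\F_N\setminus\{0\},\psi)$ is $2e$-independent. The system $(\F_N,(1,\psi))$ is $(2e+1)$-independent, since a nonempty set with zero sum must have even size, and remains nonempty when $0$ is removed. We take the first system when $s=2e$ and the second when $s=2e+1$.

The sum $\psi(x_1)+\dots+\psi(x_{e+1})$ takes at most $N^e$ values. By the Cauchy--Schwarz inequality, the equation
\[
\psi(x_1)+\dots+\psi(x_{2e+2})=0
\]
has at least $N^{e+2}$ solutions. Suppose that a solution has a repeated entry. Its entries of odd multiplicity form a set of even size at most $2e$ on which $(1,\psi)$ sums to zero, so this set is empty. Such a solution has at most $e+1$ distinct entries, and there are $O(N^{e+1})$ of them. Thus at least $N^{e+2}/2$ solutions have distinct entries. This proves the lemma for $s=2e+1$, where $k=e+2$.

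By \eqref{eq:power}, the binomial theorem and the evenness of $2e+2$, adding a constant to all entries of a solution gives another solution. So at least $N^{e+1}/2$ solutions have distinct entries and $x_{2e+2}=0$. Deleting the last entry proves the lemma for $s=2e$, where $k=e+1$.
\end{proof}

\subsection{Circles on a sphere}

\begin{lemma}\label{lem:sphere}
For every $a\ge4$ and $\eta>0$ there are a prime $p$ and an integer $L\ge2$ with the following property. For all large $\ell$, there is a $3$-independent system with values in $\F_p^{4\ell+1}$ that has $|U|\le L^\ell$ and at least $L^{(3-\eta)\ell}$ flat $a$-tuples.
\end{lemma}

\begin{proof}
Clearing the denominators of $a$ rational points on the unit circle gives distinct integer points $(\lambda_i,\mu_i)$, $i\in[a]$, with $\lambda_i^2+\mu_i^2=R$. Let $C=1+\max_i(|\lambda_i|+|\mu_i|)$. Choose $M$ so large that $L=(3CM)^4$ satisfies $M^{12}\ge L^{3-\eta/2}$, and choose a prime $p>8C^2M^2$.

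The triples $(x,v,w)$ of vectors in $[M]^\ell$ have at most $(\ell M^2)^6$ different Gram matrices. Let $\mathcal T$ be a set of at least $M^{3\ell}/(\ell M^2)^6$ triples with a common Gram matrix $g$. From any four triples $(x_j,v_j,w_j)\in\mathcal T$, form the vectors
\[
x=(x_1,x_2,x_3,x_4),\quad v=(v_1,-v_2,w_3,-w_4),\quad w=(w_1,-w_2,-v_3,v_4)
\]
in $\mathbb Z^{4\ell}$. They are pairwise orthogonal, with $|x|^2=4g_{xx}$ and $|v|^2=|w|^2=2(g_{vv}+g_{ww})>0$. Hence the $a$ points $x+\lambda_iv+\mu_iw$ are distinct and belong to
\[
U=\bigl\{u\in\mathbb Z^{4\ell}\cap[-CM,CM]^{4\ell}:\ |u|^2=4g_{xx}+2R(g_{vv}+g_{ww})\bigr\}.
\]
These points determine $x,v,w$, because three of the $(\lambda_i,\mu_i)$ are not collinear. We obtain $|\mathcal T|^4\ge L^{(3-\eta)\ell}$ different $a$-tuples for large $\ell$. Also $|U|\le L^\ell$.

Let $\varphi(u)=(1,u)\bmod p$. Three distinct points $u,u',u''$ of a sphere are not collinear, so the matrix with rows $u'-u$ and $u''-u$ has a nonzero $2\times2$ minor. Its absolute value is at most $8C^2M^2<p$. Thus the system is $3$-independent. The images of each tuple above lie in the span of $(1,x)$, $(0,v)$ and $(0,w)$, so the tuple is flat.
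\end{proof}

\section{The partite incidence hypergraph}\label{sec:construction}

Let $(U,\varphi)$ be an $s$-independent system and let $Y\subseteq\F_q^S$. Define a random $r$-partite $r$-graph $G$ whose parts are $r-1$ disjoint copies of $U\times\F_q^*$, together with $Y$. The vertices $(u_1,\alpha_1),\dots,(u_{r-1},\alpha_{r-1}),y$ form an edge if and only if
\begin{equation}\label{eq:edge}
\alpha_1\cdots\alpha_{r-1}=B\bigl(\varphi(u_1),\dots,\varphi(u_{r-1});y\bigr).
\end{equation}

Call a subset of $U\times\F_q$ \emph{free} if its first coordinates are distinct and their images under $\varphi$ are independent over $\F_p$. Call every subset of $Y$ free. By Lemma~\ref{lem:generic}, if $A_1,\dots,A_{r-1}\subseteq U\times\F_q$ and $A_r\subseteq Y$ are free sets of size at most $E$, then
\begin{equation}\label{eq:prob}
\Pr\bigl[\text{\eqref{eq:edge} holds on }A_1\times\dots\times A_r\bigr]=q^{-|A_1|\cdots|A_r|}.
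\end{equation}

\begin{lemma}\label{lem:free}
Fix $K>0$ and $\eta>0$. Assume one of the following.
\begin{enumerate}[{\rm(a)}]
\item $Y=\F_q^S$, the set $U$ is $\F_q^{S-1}$ with at most one point removed, and $\varphi$ is a polynomial map of degree at most $s$.
\item $q|U|\le q^{S-\eta}$ and $|Y|\le q^{S-\eta}$.
\end{enumerate}
For every sufficiently large constant $E$ there is a constant $t$ such that, for large $q$, the probability that $G$ contains $K^{(r)}_{s,\dots,s,t}$ is at most $q^{-K}$.
\end{lemma}

\begin{proof}
A \emph{grid} is a choice of $s$ vertices in each of $r-1$ of the parts. There are at most $rq^{sS(r-1)}$ grids. The classes of a complete $r$-partite subgraph of $G$ lie in different parts, so it suffices to bound the number of common neighbors of each grid.

Suppose that two vertices of a grid lie in one part and have the form $(u,\alpha)$ and $(u,\alpha')$. Since the other factors on the left of \eqref{eq:edge} are nonzero, the grid has no common neighbor. We may therefore assume that the first coordinates within each part are distinct. By $s$-independence, all the $s$-sets of the grid are then free.

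Let $Z$ be the set of solutions of the $S$ equations \eqref{eq:edge} given by the grid. The unknown ranges over $Y$ or over $U\times\F_q$, according to the remaining part, so $Z$ contains all common neighbors. Let $m$ be the size of this range, and let $W$ count the ordered free $E$-tuples in $Z$. By \eqref{eq:prob},
\begin{equation}\label{eq:moment}
\mathbb E[W]\le(m/q^S)^E .
\end{equation}
If $Z\subseteq U\times\F_q$, then its elements have distinct first coordinates, and hence distinct images under $\varphi$. Fewer than $E$ vectors span fewer than $p^E$ vectors over $\F_p$. Choosing elements one at a time, we get in both cases
\begin{equation}\label{eq:greedy}
W\ge(|Z|-p^E)^E\qquad\text{whenever }|Z|\ge p^E.
\end{equation}

Under (b), take $t=p^E+1$. By \eqref{eq:moment} and \eqref{eq:greedy}, $\Pr[|Z|\ge t]\le q^{-\eta E}$.

Under (a), the set $Z$ is obtained by removing at most one point from the zero set in $\F_q^S$ of $S$ polynomials of degree at most $sp^E$. Let $t$ be the constant $t_0$ of Lemma~\ref{lem:BC} for $d=\max\{S,sp^E\}$. If $|Z|\ge t$, then $|Z|\ge q/2-1$, and so $W\ge(q/4)^E$ for large $q$. Markov's inequality gives $\Pr[|Z|\ge t]\le(4/q)^E$.

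In either case, a union bound over the grids finishes the proof when $E$ is large.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $a,b\ge s$. Suppose that $(U,\varphi)$ has $T$ flat $a$-tuples, and that $E\ge b$, $|Y|\ge b$ and $q\ge2a$. The expected number of copies of $K^{(r)}_{a,\dots,a,b}$ in $G$ with last class in $Y$ is
\[
\Omega\Bigl((Tq^s)^{r-1}\bigl(|Y|/q^S\bigr)^b\Bigr).
\]
\end{lemma}

\begin{proof}
For a flat tuple $(u_1,\dots,u_a)$, write $\varphi(u_j)=\sum_{i\le s}c_{ji}\varphi(u_i)$ with $c_{ji}\in\F_p$. Choose $\alpha_1,\dots,\alpha_s\in\F_q$ and put $\alpha_j=\sum_{i\le s}c_{ji}\alpha_i$. Each $\alpha_j$ is a nonzero linear form, so at least $q^s-aq^{s-1}\ge q^s/2$ choices make all $\alpha_j$ nonzero. This gives at least $Tq^s/(2\,a!)$ different sets $\{(u_j,\alpha_j):j\in[a]\}$. Each has a free $s$-subset, which we call its base, whose vectors $(\varphi(u),\alpha)$ span those of the whole set over $\F_p$.

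Choose one such set in each of the first $r-1$ parts, and choose $b$ vertices of $Y$. The difference of the two sides of \eqref{eq:edge} is $\F_p$-linear in each vector $(\varphi(u_i),\alpha_i)$. So the chosen sets span a complete $r$-partite subgraph as soon as the bases and the $b$ vertices do. By \eqref{eq:prob}, this has probability $q^{-Sb}$. Summing over the choices proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:graph} and~\ref{thm:hyper}}\label{sec:proofs}

We begin with the upper bound in Theorem~\ref{thm:hyper}. In an $F_t$-free $r$-graph, choose $s$ vertices for each of the first $r-1$ classes of a copy of $H$. The last class lies among their fewer than $t$ common neighbors. Once it is chosen, each other class lies among the fewer than $t$ common neighbors of $s$-sets taken from the remaining classes. So the initial choice extends to $O(1)$ copies, and $\ex(n,H,F_t)=O(n^{s(r-1)})$.

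For the lower bounds, let $q$ be the largest power of $p$ with $rq^S\le n$. Then $q^S=\Theta(n)$. We apply Lemma~\ref{lem:free} with $K=S(a(r-1)+b)$ and a large $E\ge b$. Every part of $G$ has at most $q^S$ vertices, so the count in Lemma~\ref{lem:count} never exceeds $q^K$. The outcomes containing $K^{(r)}_{s,\dots,s,t}$ therefore contribute at most $1$ to its expectation. In each application below this expectation tends to infinity. Adding isolated vertices, we obtain a $K^{(r)}_{s,\dots,s,t}$-free $r$-graph on $n$ vertices with
\begin{equation}\label{eq:final}
\Omega\Bigl((Tq^s)^{r-1}\bigl(|Y|/q^S\bigr)^b\Bigr)
\end{equation}
copies of $K^{(r)}_{a,\dots,a,b}$. The same $r$-graph serves for every larger $t$.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Take $r=2$, $p=2$, $a=s+1$, $Y=\F_q^s$ and the system of Lemma~\ref{lem:bch}. Condition (a) holds and $T\ge q^{k(s-1)}/2$. So \eqref{eq:final} is $\Omega(q^{k(s-1)+s})=\Omega(n^{k+1-k/s})$.
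\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Put $a=a_{r-1}$ and $b=a_r$. Each copy of $K^{(r)}_{a,\dots,a,b}$ contains a copy of $H$. By the argument for the upper bound, each copy of $H$ lies in $O(1)$ of them. So it suffices to estimate \eqref{eq:final}.

For (i), take $Y=\F_q^S$. If $s=2$, use Lemma~\ref{lem:lines} with a prime $p\ge a$. If $s=3$ and $a=4$, use Lemma~\ref{lem:bch}, in which $k=3$. In both cases (a) holds and $T=\Omega(q^{s(S-1)})$. Hence \eqref{eq:final} is $\Omega(q^{sS(r-1)})=\Omega(n^{s(r-1)})$.

For (ii), fix $0<\eta<1$ and take $p$ and $L$ from Lemma~\ref{lem:sphere}. Let $\ell$ be the largest integer with $L^\ell\le q^{S-1-\eta}$, and let $|Y|=\lfloor q^{S-\eta}\rfloor$. Condition (b) holds, and \eqref{eq:final} is $\Omega(q^\theta)$ with
\[
\theta=(r-1)\bigl((3-\eta)(S-1-\eta)+3\bigr)-\eta b .
\]
Since $\theta/S\to3(r-1)$ as $\eta\to0$, a small enough $\eta$ completes the proof.
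\end{proof}

\section{Two limitations}\label{sec:limits}

\subsection{Copies arising from linear dependence}

\begin{proposition}\label{prop:linear}
Fix $2\le s<b<t$ and a finite field $\mathbb K$, and let $k=\lfloor(s+3)/2\rfloor$. Let $G$ be a $K_{s,t}$-free graph on $n$ vertices, labelled by vectors over $\mathbb K$ so that any $s$ vertices with a common neighbor have independent labels. Then $G$ has $O(n^{k+1-k/s})$ copies of $K_{s+1,b}$ whose class of size $s+1$ has dependent labels.
\end{proposition}

\begin{proof}
Put $e=\lfloor s/2\rfloor$, so that $k=s+1-e\le s$. A dependent $(s+1)$-tuple in a neighborhood $N(y)$ satisfies a relation with no zero coefficient. Fix the coefficients and the first $k$ vertices. The set of the other $e$ vertices is then determined, since two different choices would give a nontrivial relation among at most $2e\le s$ vertices of $N(y)$. Hence $N(y)$ contains $O(|N(y)|^k)$ dependent $(s+1)$-sets.

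As $G$ is $K_{s,t}$-free, $\sum_y\binom{|N(y)|}{s}\le(t-1)\binom ns$, and so $\sum_y|N(y)|^s=O(n^s)$. H\"older's inequality gives
\[
\sum_y|N(y)|^k\le n^{1-k/s}\Bigl(\sum_y|N(y)|^s\Bigr)^{k/s}=O(n^{k+1-k/s}).
\]
Each $(s+1)$-set is a class of $O(1)$ copies of $K_{s+1,b}$.
\end{proof}

The graph of Theorem~\ref{thm:graph} attains this bound with $\mathbb K=\F_2$. Label $(u,\alpha)$ by $(\varphi(u),\alpha)$, and label the vertices of $Y$ by independent vectors.

\subsection{Proof of Theorem~\ref{thm:barrier}}

A \emph{configuration} is a finite bipartite graph with sides $X$ and $Y$, together with a family of \emph{blocks}. Each block is a complete bipartite subgraph with $a$ vertices in $X$ and $b$ in $Y$. Write $z_+=\max\{z,0\}$. For a set $U$ contained in one side, put
\[
\rho(U)=|U|-\sum_Q\bigl(|U\cap Q|-s\bigr)_+,
\]
where $Q$ runs over the blocks. We require:
\begin{itemize}
\item[(H)] $\rho(U)\ge s$ whenever $U$ lies in one side and $|U|\ge s$.
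\end{itemize}
For a vertex set $T$, let $e(T)$ count the edges inside $T$, and let $i_Q(T)=|T\cap Q\cap X|$ and $j_Q(T)=|T\cap Q\cap Y|$. Put $\gamma(i,j)=(i-s)(j-s)$ if $\max\{i,j\}\ge s$, and $\gamma(i,j)=0$ otherwise. Define
\[
\delta(T)=s|T|-e(T)+\sum_Q\gamma\bigl(i_Q(T),j_Q(T)\bigr),\qquad h(Z)=\frac1s\min_{T\supseteq Z}\delta(T).
\]
Call $T$ \emph{closed} if $\delta(T')>\delta(T)$ for all $T'\supsetneq T$. A maximal set attaining the minimum in $h(Z)$ is closed. The three claims below also hold with the two sides interchanged.

\begin{claim}\label{cl:full}
A closed set $T$ contains every vertex that has at least $s$ neighbors in $T$. It also contains every block $Q$ with $\max\{i_Q(T),j_Q(T)\}\ge s$.
\end{claim}

\begin{proof}
Let $v\notin T$, say $v\in Y$, and put $U=N(v)\cap T$. Then
\[
\delta(T\cup\{v\})-\delta(T)=s-|U|+\sum_Q\bigl(i_Q(T)-s\bigr),
\]
where the sum is over the blocks $Q\ni v$ with $\max\{i_Q(T),j_Q(T)\}\ge s$. For these blocks, $i_Q(T)=|U\cap Q|$. If $|U|\ge s$, the right side is at most $s-\rho(U)\le0$. If $|U|<s$, every term of the sum is at most $|U|-s<0$, so the right side is at most $0$ unless the sum is empty. As $T$ is closed, we must have $|U|<s$ and an empty sum.
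\end{proof}

\begin{claim}\label{cl:hall}
If $T$ is closed and $U\subseteq X\setminus T$, then $\sum_{Q\not\subseteq T}\bigl(i_Q(T\cup U)-s\bigr)_+\le|U|$.
\end{claim}

\begin{proof}
Take a minimal counterexample $U$. Denote the summands by $w_Q$, their sum by $W$, and put $\kappa=W-|U|$, so that $0<\kappa\le W$. For $y\in T\cap Y$, let $W_y$ be the sum of $w_Q$ over the blocks $Q\not\subseteq T$ containing $y$. By Claim~\ref{cl:full}, every block $Q\not\subseteq T$ has $i_Q(T),j_Q(T)\le s-1$. Therefore $\sum_yW_y\le(s-1)W$, and
\begin{align*}
\delta(T\cup U)-\delta(T)&=s|U|-\sum_{y\in T\cap Y}|N(y)\cap U|-\sum_{Q\not\subseteq T}w_Q\bigl(s-j_Q(T)\bigr)\\
&=-s\kappa+\sum_{y\in T\cap Y}\bigl(W_y-|N(y)\cap U|\bigr).
\end{align*}
For a block containing $y$, the number $w_Q$ does not change when $U$ is replaced by $N(y)\cap U$. So if $U\not\subseteq N(y)$, minimality shows that the term of $y$ is at most $0$. If $U\subseteq N(y)$, that term is $W_y-W+\kappa\le\kappa W_y/W$. The total is thus at most $-s\kappa+(s-1)\kappa<0$, which is impossible for a closed set.
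\end{proof}

\begin{claim}\label{cl:sub}
If $T_1$ and $T_2$ are closed, then $\delta(T_1\cup T_2)+\delta(T_1\cap T_2)\le\delta(T_1)+\delta(T_2)$.
\end{claim}

\begin{proof}
A block contained in $T_1$ or $T_2$ contributes equally to both sides. Let $\mathcal Q$ be the family of the other blocks. By Claim~\ref{cl:full}, a block $Q\in\mathcal Q$ contributes only to $\delta(T_1\cup T_2)$. Its contribution is at most $w_Qw_Q'$, where
\[
w_Q=\bigl(i_Q(T_1\cup T_2)-s\bigr)_+,\qquad w_Q'=\bigl(j_Q(T_1\cup T_2)-s\bigr)_+ .
\]
So it suffices to find $\sum_{Q\in\mathcal Q}w_Qw'_Q$ edges between $T_1\setminus T_2$ and $T_2\setminus T_1$.

Put $U_Q=Q\cap X\cap(T_1\setminus T_2)$. For every subfamily of $\mathcal Q$, Claim~\ref{cl:hall} with $T=T_2$ gives $\sum w_Q\le|\bigcup U_Q|$. By Hall's theorem, there are disjoint sets $P_Q\subseteq U_Q$ with $|P_Q|=w_Q$. Since $j_Q(T_1)<s$, each vertex of $P_Q$ has at least $w'_Q$ neighbors in $Q\cap(T_2\setminus T_1)$. This gives the required edges.
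\end{proof}

The function $h$ is monotone by definition. Applying Claim~\ref{cl:sub} to closed minimizers shows that it is submodular. By Claim~\ref{cl:full}, $h(Z\cup\{v\})=h(Z)$ whenever $v$ has $s$ neighbors in $Z$. Our class consists of the pairs $(G,h)$ that come from $K_{s,b+1}$-free configurations with $h(\emptyset)=0$ and $h(\{v\})=1$ for all $v$. These are $s$-models.

For (i), take a single block. Condition (H) holds with equality. A set with $i$ vertices in $X$ and $j$ in $Y$ has $\delta=s^2-(s-i)_+(s-j)_+$. This is monotone, so $h=\delta/s$, with the required values.

For (ii), choose a closed set $T\supseteq Z$ with $\delta(T)=s\,h(Z)$. Glue two copies $V_1,V_2$ of the configuration along $T$, identifying the edges and blocks inside $T$. Use primes for the functions of the resulting graph $G'$. By Claim~\ref{cl:full}, a block not contained in $T$ has fewer than $s$ vertices of $T$ on each side. Hence, for every vertex set $A$,
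\begin{equation}\label{eq:glue}
\delta'(A)=\delta(A\cap V_1)+\delta(A\cap V_2)-\delta(A\cap T),
\end{equation}
and the same identity holds for $\rho'$.

We first check (H). Let $U$ lie in one side, with $|U|\ge s$. Claim~\ref{cl:hall} gives $\rho(U\cap V_i)\ge\rho(U\cap T)$ for $i=1,2$. If $|U\cap V_i|\ge s$ for some $i$, then $\rho'(U)\ge\rho(U\cap V_i)\ge s$. Otherwise no block meets $U$ in $s$ vertices, and $\rho'(U)=|U|\ge s$. So $G'$ is a configuration, and the three claims apply to it.

By \eqref{eq:glue}, the set $V_1$ is closed in $G'$, and $\delta'=\delta$ on its subsets. For any closed set $A$ of $G'$, Claim~\ref{cl:sub} gives
\[
\delta(A\cap V_1)\le\delta'(A)+\delta'(V_1)-\delta'(A\cup V_1)\le\delta'(A).
\]
Therefore $h'=h$ on the subsets of $V_1$, and likewise on those of $V_2$. Taking $A=V_1\cup V_2$ in \eqref{eq:glue} gives $h'(V_1\cup V_2)=2h(V)-h(Z)$.

Finally, a copy of $K_{s,b+1}$ in $G'$ would contain vertices $v_1\in V_1\setminus T$ and $v_2\in V_2\setminus T$. They are not adjacent, so they lie in one class of the copy, and the other class lies in $T$. Then $v_1$ has at least $s$ neighbors in $T$, contrary to Claim~\ref{cl:full}. Thus $(G',h')$ belongs to the class, and Theorem~\ref{thm:barrier} is proved. \qed

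\section{Concluding remarks}\label{sec:concluding}

The conjecture of Janzer, Longbrake and Yepremyan remains open for every $s\ge4$. In the first open case we have shown that, for every $b\ge5$ and large $t$, the order of $\ex(n,K_{5,b},K_{4,t})$ lies between $n^{13/4}$ and $n^4$. A better lower bound for all $b$ must leave the setting of Proposition~\ref{prop:linear}. A power saving in the upper bound needs more than the entropy steps of Theorem~\ref{thm:barrier}.

For $r\ge3$, we do not know whether the factor $n^{-\varepsilon}$ in Theorem~\ref{thm:hyper}(ii) can be removed. Our values of $t$ are large, and it would be interesting to decide when they can be lowered to $b+1$, as was done in \cite{WYZ} for graphs with $s=3$.

\end{document}
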